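\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the continuity of the critical value\\
  in the divide and color model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the divide and color model, every cluster of a Bernoulli bond
  percolation with parameter $p$ is independently painted black with
  probability $r$, and white otherwise. B\'alint, Beffara and Tassion
  proved that on $\Z^2$, the threshold $r_c(p)$ for percolation of the
  black vertices is continuous on $[0,1/2)$.

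  We give a short proof of their theorem which uses no planar duality,
  no Russo--Seymour--Welsh theory and no finite-size criterion. It shows
  directly that a small change in $p$ is compensated by a proportional
  increase in $r$. The same argument yields that $r_c$ is locally
  Lipschitz, and extends the continuity to all dimensions.
\end{abstract}

\section*{Introduction}

H\"aggstr\"om's divide and color (DaC) model \cite{Haggstrom} is a random
coloring of the vertices of a graph, which here will be $\Z^d$, $d\geq 2$,
or a finite box in it. Given $p,r\in[0,1]$, it is sampled as follows.
\begin{itemize}
\item Open each edge independently with probability $p$. The vertex sets
  of the components of the open subgraph are the \emph{bond clusters}.
\item Toss an independent coin for each bond cluster, and paint the whole
  cluster black with probability $r$, white with probability $1-r$.
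\end{itemize}
Write $\mu_{p,r}$ for the law of this coloring on $\Z^d$, and
$\Theta(p,r)$ for the probability that the origin lies on an infinite
black path. By translation invariance, $\Theta(p,r)>0$ exactly when an
infinite black component exists with positive probability. As $\Theta$ is
nondecreasing in $r$, there is a \emph{critical coloring value}
$r_c(p)=r_c^{\Z^d}(p)\in[0,1]$ such that $\Theta(p,r)$ vanishes for
$r<r_c(p)$ and is positive for $r>r_c(p)$. We denote by $p_c$ the critical
point of bond percolation on $\Z^d$; it equals $1/2$ when $d=2$
\cite{Kesten}.

\subsection*{Statement of the results}

Our purpose is to give a simple proof of the main result of \cite{BBT}.

\begin{Theorem}[B\'alint, Beffara and Tassion]\label{main}
  The function $p\mapsto r_c^{\Z^2}(p)$ is continuous on $[0,1/2)$.
\end{Theorem}

In \cite{BBT}, this is deduced from a finite-size criterion and from the
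relation $r_c(p)+r_c^*(p)=1$, where $r_c^*$ is the threshold for paths
which may also use diagonal steps. Both are due to B\'alint, Camia and
Meester \cite{BCM}. The deduction is brief, but the duality relation is a
substantial theorem: it needs positive association of the DaC measure, a
Russo--Seymour--Welsh theorem for dependent models, and an adaptation of
Kesten's lowest-crossing argument to the presence of correlations.

We use none of this, nor any other earlier result on the DaC model. Our
only inputs are three textbook facts about product measures: Russo's
formula, the BK inequality, and exponential decay for subcritical bond
percolation (which \cite{BBT} and \cite{BCM} use as well). From them we
obtain the following comparison, which implies Theorem~\ref{main} in a few
lines.

\begin{Theorem}\label{comparison}
  Let $d\geq 2$, $p_0\in(0,p_c)$ and $\rho\in(0,1/2)$. There exists
  $K\in(0,\infty)$ such that, whenever $p,p'\in[0,p_0]$ and
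  $r,r'\in[\rho,1-\rho]$ satisfy $r'-r\geq K|p'-p|$, we have
  \[ \mu_{p,r}(A)\leq\mu_{p',r'}(A) \]
  for every increasing event $A$ depending on finitely many vertices.
\end{Theorem}

It also has the following consequence. To our knowledge, neither statement
has appeared before.

\begin{Theorem}\label{extension}
  For every $d\geq 2$, the function $r_c^{\Z^d}$ is continuous on
  $[0,p_c)$, and it is Lipschitz in a neighborhood of each $p<p_c$ at
  which $0<r_c^{\Z^d}(p)<1$. In particular, $r_c^{\Z^2}$ is locally
  Lipschitz on $[0,1/2)$.
\end{Theorem}

We prove Theorem~\ref{comparison} by bounding the derivative in $p$ by a
multiple of the derivative in $r$. This strategy is that of Aizenman and
Grimmett \cite{AG}. For models with an unbounded range of dependence, it
has been carried out by Duminil-Copin, Goswami, Rodriguez and Severo
\cite{DGRS}, from whom we take the idea of passing through pivotal boxes
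of increasing sizes; see also \cite{AABT} for a comparison of different
kinds of pivotality in planar spin systems. The expression for the
derivative in $r$ in terms of pivotal clusters is already in \cite{BCM}.
What we add is Lemma~\ref{key} and the way it is iterated. It says that a
pivotal box can be recolored so as to produce either a small pivotal
cluster, or some pivotal cluster at a cost depending only on the number of
\emph{long} clusters which meet the box.

Section~\ref{definitions} fixes the notation and states the three facts we
rely on. Section~\ref{domination} reduces Theorems~\ref{main}
and~\ref{comparison} to one estimate on pivotal boxes, and
Section~\ref{pivotal} proves this estimate for $d=2$. This completes the
proof of Theorem~\ref{main}. Section~\ref{higher} treats the remaining
dimensions and Theorem~\ref{extension}.

\section{Definitions and notation}\label{definitions}

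From now on, ``cluster'' means ``bond cluster,'' and a coloring $\xi$ is
identified with its set of black vertices. An event $A$ is
\emph{increasing} if $\xi\in A$ and $\xi\subset\xi'$ imply $\xi'\in A$.
Let $B_n(x)=\{y\in\Z^d:\|y-x\|_\infty\leq n\}$ and
$\partial B_n(x)=\{y\in\Z^d:\|y-x\|_\infty=n\}$; we omit $x$ when it is
the origin.

We realize the model as in \cite{BBT}. Enumerate $\Z^d$, and take
independent Bernoulli variables $\eta(e)$ of parameter $p$ on the edges
and $\kappa(v)$ of parameter $r$ on the vertices. An edge $e$ is open if
$\eta(e)=1$, and a cluster is black if $\kappa$ equals $1$ at its first
vertex. Using only the vertices and edges of a finite box $\Lambda$, we
obtain the model on $\Lambda$, whose coloring has law
$\mu^\Lambda_{p,r}$. If $p<p_c$, all clusters in $\Z^d$ are a.s.\ finite,
so the color of each vertex stabilizes as $\Lambda\uparrow\Z^d$. Hence
\begin{equation}\label{limit}
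  \mu^{B_m}_{p,r}(A)\longrightarrow\mu_{p,r}(A)\qquad(m\to\infty)
\end{equation}
for every event $A$ depending on finitely many vertices.

Here are the three classical facts; see also \cite{Grimmett}.
\begin{itemize}
\item \emph{Russo's formula.} If $f$ is a function of finitely many
  independent Bernoulli variables $\omega_i$ of parameter $t$, then
  $\frac{d}{dt}\EE[f(\omega)]=\sum_i\EE[f(\omega^i)-f(\omega_{(i)})]$,
  where $\omega^i$ and $\omega_{(i)}$ are obtained by setting the $i$-th
  variable to $1$ and to $0$.
\item \emph{The BK inequality} \cite{BK}. In bond percolation on a finite
  graph, the probability that two given sets are joined by $j$ disjoint
  open paths is at most the $j$-th power of the probability that they are
  joined by an open path.
\item \emph{Exponential decay} (\cite{Kesten} for $d=2$, and
  \cite{AB,Menshikov} in general). For $p_0<p_c$, there is $\psi>0$ such
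  that at parameter $p_0$, for all $n\geq1$, the origin is joined to
  $\partial B_n$ by an open path with probability at most $e^{-\psi n}$.
\end{itemize}

Fix $p_0\in(0,p_c)$ and $\rho\in(0,1/2)$. A \emph{constant} is a number
that depends only on $d$, $p_0$ and $\rho$. For $1\leq n<N$ and $j\geq1$,
let $\alpha_j(n,N)$ be the probability, at parameter $p_0$, that $B_N$
contains $j$ vertex-disjoint open paths from $B_n$ to $\partial B_N$. By
the last two facts, and because each such path visits $\partial B_n$,
\begin{equation}\label{arms}
  \alpha_j(n,N)\leq\bigl(|B_n|\,e^{-\psi(N-n)}\bigr)^j,
  \qquad\text{and}\qquad
  \alpha_j(n,N)=0\ \text{ if } j>|\partial B_n|.
\end{equation}

\section{Stochastic domination and continuity of
  \texorpdfstring{$r_c(p)$}{rc(p)}}\label{domination}

We begin with the deduction of the main theorem from
Theorem~\ref{comparison}.

\paragraph{Proof of Theorem~\ref{main}.}
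Apply Theorem~\ref{comparison} to the event that a black path in $B_n$
joins the origin to $\partial B_n$, and let $n\to\infty$. For
$p,p'\in[0,p_0]$ and $r,r'\in[\rho,1-\rho]$, this gives
\begin{equation}\label{theta}
  r'-r\geq K|p'-p|\quad\Longrightarrow\quad\Theta(p,r)\leq\Theta(p',r').
\end{equation}
Suppose that $r_c(p')-r_c(p)>2\rho+K|p'-p|$. Then $r=r_c(p)+\rho$ and
$r'=r_c(p')-\rho$ lie in $[\rho,1-\rho]$, and \eqref{theta} yields the
contradiction $0<\Theta(p,r)\leq\Theta(p',r')=0$. By symmetry in $p$ and
$p'$,
\[ |r_c(p')-r_c(p)|\leq 2\rho+K|p'-p|
   \qquad\text{for all } p,p'\in[0,p_0]. \]
Letting $p'\to p$ and then $\rho\to0$ shows that $r_c$ is continuous on
$[0,p_0]$, and $p_0<p_c$ was arbitrary. \qed

\bigskip

To prove Theorem~\ref{comparison}, consider the model on a finite box
$\Lambda$, with $p\in[0,p_0]$ and $r\in[\rho,1-\rho]$. Write $\PP$ and
$\EE$ for probability and expectation in this model, and fix an increasing
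event $A$. Call a set $U\subset\Lambda$ \emph{pivotal} if
\[ \xi\cup U\in A\qquad\text{and}\qquad\xi\setminus U\notin A. \]
For $S\subset\Z^d$, let $C(S)$ be the union of the clusters meeting $S$,
and let $\Piv(S)$ be the event that $C(S)$ is pivotal. These events have
two basic properties:
\begin{itemize}
\item[(a)] if $S\subset T$, then $\Piv(S)\subset\Piv(T)$;
\item[(b)] the sets $C(S)$ and $\xi\setminus C(S)$, and therefore the
  event $\Piv(S)$, do not depend on the states of the edges with both
  endpoints in $S$.
\end{itemize}
The first holds because $A$ is increasing. The second holds because these
edges affect neither the clusters disjoint from $S$ nor their colors. Set
\[ I=\EE[\text{number of pivotal clusters}]
   \qquad\text{and}\qquad
   Q_n=\sum_{x\in\Lambda}\PP\bigl(\Piv(B_n(x))\bigr). \]
By (a), we have $Q_0\leq Q_1\leq|\Lambda|<\infty$. The estimate we need is
the following; it is proved in Section~\ref{pivotal} for $d=2$ and in
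Section~\ref{higher} in general.

\begin{Proposition}\label{estimate}
  There is a constant $K_0$ such that $Q_1\leq K_0I$.
\end{Proposition}

\paragraph{Proof of Theorem~\ref{comparison}.}
Given $\eta$, the clusters are colored independently, so Russo's formula
gives $\partial_r\mu^\Lambda_{p,r}(A)=I$. Applied to $\eta$ given
$\kappa$, it gives
\[ \partial_p\mu^\Lambda_{p,r}(A)
   =\sum_e\EE\bigl[\one_A(\xi^e)-\one_A(\xi_e)\bigr], \]
where $\xi^e$ and $\xi_e$ are the colorings obtained when the edge $e$ is
forced to be open and closed. If $x$ is an endpoint of $e$, then by (b)
both colorings lie between $\xi\setminus C(B_1(x))$ and
$\xi\cup C(B_1(x))$. Thus $\one_A(\xi^e)=\one_A(\xi_e)$ unless
$\Piv(B_1(x))$ occurs, and so
\[ \bigl|\partial_p\mu^\Lambda_{p,r}(A)\bigr|\leq 2d\,Q_1
   \leq 2dK_0\,\partial_r\mu^\Lambda_{p,r}(A). \]
Take $K=2dK_0$. If $r'-r\geq K|p'-p|$, the probability of $A$ is then
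nondecreasing along the segment from $(p,r)$ to $(p',r')$. Since $K$ does
not depend on $\Lambda$, we conclude by \eqref{limit}. \qed

\section{From pivotal boxes to pivotal clusters}\label{pivotal}

We keep the setting of the previous section.
Proposition~\ref{estimate} will follow from a single inequality between
scales.

\begin{Lemma}\label{key}
  For all integers $1\leq n<N$ and $k\geq0$,
  \[ Q_n\leq\rho^{-|B_n|}|B_N|\,I+k\rho^{-k}|B_n|\,Q_0
     +\alpha_{k+1}(n,N)\,Q_N. \]
\end{Lemma}

\paragraph{Proof.}
Fix $x\in\Lambda$. Call a cluster meeting $B_n(x)$ \emph{short} if it is
contained in $B_N(x)$, and \emph{long} otherwise. Let $F$ be the event
that $B_N(x)\cap\Lambda$ contains $k+1$ vertex-disjoint open paths from
$B_n(x)$ to $\partial B_N(x)$. By (b), $F$ is independent of
$\Piv(B_N(x))$. Using (a) and $p\leq p_0$, we get
\begin{equation}\label{many}
  \PP\bigl(\Piv(B_n(x))\cap F\bigr)
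  \leq\alpha_{k+1}(n,N)\,\PP\bigl(\Piv(B_N(x))\bigr).
\end{equation}

Now condition on $\eta$ and on the colors of the clusters disjoint from
$B_n(x)$. This determines whether $\Piv(B_n(x))\setminus F$ occurs;
suppose that it does. Then $\one_A$ is a nonconstant increasing function
of the remaining colors, which are those of the short and the long
clusters. These colors are independent, and each takes either value with
probability at least $\rho$. There are at most $|B_n|$ such clusters, and
at most $k$ of them are long, since $F$ fails. There are two cases.
\begin{itemize}
\item The function depends on the color of some short cluster. Then at
  least one assignment of the remaining colors makes this cluster pivotal,
  and this assignment has probability at least $\rho^{|B_n|}$.
\item The function depends only on the colors of the long clusters. Being
  nonconstant, it depends on one of them, so $k\geq1$. Some assignment of
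  colors to the long clusters makes that one pivotal, whatever the colors
  of the short ones, and this assignment has probability at least
  $\rho^k$.
\end{itemize}
Averaging over the conditioning, we obtain
\begin{equation}\label{few}
\begin{split}
  \PP\bigl(\Piv(B_n(x))\setminus F\bigr)
  \leq{}&\rho^{-|B_n|}\,
    \PP\bigl(B_N(x)\text{ contains a pivotal cluster}\bigr)\\
  &+k\rho^{-k}\sum_{y\in B_n(x)\cap\Lambda}\PP\bigl(\Piv(\{y\})\bigr),
\end{split}
\end{equation}
where the factor $k$ only records that the second case is absent when
$k=0$. Add \eqref{many} and \eqref{few} and sum over $x$. The lemma
follows, because a given cluster is contained in at most $|B_N|$ boxes
$B_N(x)$, and a given vertex in at most $|B_n|$ boxes $B_n(x)$. \qed

\bigskip

On the square lattice, we apply the lemma three times. Recoloring all the
long clusters of a box of radius $2L$ has a cost exponential in $L$. This
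is offset by the probability of seeing more than a fixed number $k$ of
disjoint paths of length $L$, so at radius $L$ we only pay for $k$
clusters. That cost is in turn offset by the probability of a single such
path.

\paragraph{Proof of Proposition~\ref{estimate} for $d=2$.}
Fix an integer $k\geq0$ with $e^{-\psi(k+1)}\leq\rho^{16}$. For $L\geq2$,
put $a_L=\rho^{-|B_{2L}|}|B_{3L}|$, and use Lemma~\ref{key} with the
triples $(1,L,0)$, $(L,2L,k)$ and $(2L,3L,16L)$:
\begin{align*}
  Q_1&\leq a_LI+\alpha_1(1,L)\,Q_L,\\
  Q_L&\leq a_LI+k\rho^{-k}|B_L|\,Q_0+\alpha_{k+1}(L,2L)\,Q_{2L},\\
  Q_{2L}&\leq a_LI+16L\rho^{-16L}|B_{2L}|\,Q_0.
\end{align*}
The third line has no term in $Q_{3L}$, by \eqref{arms} and
$|\partial B_{2L}|=16L$. Also by \eqref{arms},
\[ \alpha_1(1,L)\leq 9e^{-\psi(L-1)}
   \qquad\text{and}\qquad
   \alpha_{k+1}(L,2L)\leq|B_L|^{k+1}\rho^{16L}. \]
Substitute each line into the one above it, bounding the probabilities
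$\alpha_j$ by $1$ in the coefficient of $I$. The powers $\rho^{\pm16L}$
cancel, and we find
\[ Q_1\leq 3a_LI
   +9e^{-\psi(L-1)}\Bigl(k\rho^{-k}|B_L|+16L\,|B_{2L}|\,|B_L|^{k+1}\Bigr)
   Q_0. \]
The expression in parentheses is a polynomial in $L$. We may therefore
choose a constant $L$ for which the coefficient of $Q_0$ is at most $1/2$.
As $Q_0\leq Q_1<\infty$, it follows that $Q_1\leq6a_LI$. \qed

\bigskip

The proof of Theorem~\ref{main} is now complete.

\section{Higher dimensions and Lipschitz continuity}\label{higher}

In dimension $d$, the initial cost is exponential in $n^{d-1}$, and each
application of Lemma~\ref{key} lowers the exponent $d-1$ by one.

\paragraph{Proof of Proposition~\ref{estimate} for general $d$.}
We show, by downward induction on $s\in\{0,\ldots,d-1\}$, that there are
constants $M$, $n_0$ and $(b_n)_{n\geq n_0}$ such that
\begin{equation}\label{induction}
  Q_n\leq b_nI+n^de^{Mn^s}Q_0\qquad\text{for all } n\geq n_0.
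\end{equation}
Note that $k\rho^{-k}|B_n|\leq(3n)^d(e/\rho)^k$. So for $s=d-1$ it
suffices to apply Lemma~\ref{key} with $N=2n$ and
$k=|\partial B_n|\leq2d(3n)^{d-1}$, the last term being zero by
\eqref{arms}.

Assume \eqref{induction} for some $s\geq1$. Choose a positive integer
$\ell$ with $\ell\psi/2>2^sM$, and let $k=\ell n^{s-1}$. For large $n$,
\eqref{arms} gives $\alpha_{k+1}(n,2n)\leq e^{-\ell\psi n^s/2}$, and hence
$\alpha_{k+1}(n,2n)\,(2n)^de^{M(2n)^s}\leq1$. Apply Lemma~\ref{key} with
$N=2n$, and bound $Q_{2n}$ by \eqref{induction}. For large $n$, we get
\[ Q_n\leq\bigl(\rho^{-|B_n|}|B_{2n}|+b_{2n}\bigr)I
   +\bigl((3n)^d(e/\rho)^{\ell n^{s-1}}+1\bigr)Q_0, \]
which gives \eqref{induction} for $s-1$, with new constants.

Finally, the case $s=0$ and Lemma~\ref{key} with the triple $(1,L,0)$ give,
for large $L$,
\[ Q_1\leq\bigl(\rho^{-3^d}|B_L|+b_L\bigr)I
   +3^de^{-\psi(L-1)}L^de^M\,Q_0. \]
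As before, we choose $L$ so that the coefficient of $Q_0$ is at most
$1/2$, and use $Q_0\leq Q_1<\infty$. \qed

\paragraph{Proof of Theorem~\ref{extension}.}
Theorem~\ref{comparison} now holds for every $d$, and the argument given
for Theorem~\ref{main} shows that $r_c$ is continuous on $[0,p_c)$.
Suppose that $p_1<p_c$ and $0<r_c(p_1)<1$. By continuity, we can choose
$p_0$, $\rho$ and a neighborhood $J\subset[0,p_0]$ of $p_1$ in $[0,p_c)$
such that $r_c(J)\subset[\rho,1-\rho]$. If some $p,p'\in J$ satisfied
$r_c(p')-r_c(p)>K|p'-p|$, we could pick $r_c(p)<r<r'<r_c(p')$ with
$r'-r\geq K|p'-p|$, contradicting \eqref{theta}. Hence $r_c$ is
$K$-Lipschitz on $J$. The last assertion follows since
$0<r_c^{\Z^2}(p)<1$ for all $p<1/2$, by Theorem~2.6 in \cite{Haggstrom}.
\qed

\end{document}
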